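\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[letterpaper, total={6in, 9in}]{geometry}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}

\newtheorem{theoremA}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Every Artinian Gorenstein Ring is an Iterated Connected Sum: Flips and Lefschetz Properties}
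\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A. Iarrobino, C. McDaniel, and A. Seceleanu \cite{IMS} studied which graded Artinian Gorenstein algebras decompose as connected sums over another Gorenstein algebra, and how Lefschetz properties behave under this operation. We prove that every Artinian Gorenstein local ring is an iterated connected sum of principal ideal rings. Over an infinite field $\F$, every graded Artinian Gorenstein algebra of socle degree $d$ is an iterated connected sum of copies of the single algebra $\F[x]/(x^{d+1})$. We determine exactly when one step of this construction preserves a strong Lefschetz element or, over the reals, the Hodge--Riemann relations. We then show that the steps which preserve either property generate all algebras that have it.
\end{abstract}

{\renewcommand\thefootnote{}
\footnotetext{\textbf{Keywords}: Artinian ring, connected sum, flip, Gorenstein, higher Hessian, Hodge--Riemann relations, Lefschetz property.}
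\footnotetext{\textbf{2020 Mathematics Subject Classification}: Primary: 13H10; Secondary: 13E10, 13D40, 52B05.}}

\section{Introduction.}

Let $A$, $B$, and $T$ be Artinian Gorenstein (AG) local rings, with surjections $A\to T\leftarrow B$. Under a compatibility condition, the fibered product $A\times_TB$ has a distinguished Gorenstein quotient, the connected sum $A\#_TB$ of H. Ananthnarayan, L. Avramov, and W.F. Moore \cite{AAM}. In the graded case it models the cohomology of two manifolds glued along a common submanifold \cite{IMS}.

When $T$ is the residue field, few rings are connected sums. Decomposability then forces an equation of top degree \cite{BBKT}, and graded decompositions into indecomposables are unique in socle degree at least three \cite{ACLY}; see also \cite{SS}. For general $T$ much less is known. Iarrobino, McDaniel, and Seceleanu describe connected sums by their Macaulay dual generators, single out the recognition of connected sums as a difficult problem, and introduce \emph{totally indecomposable} algebras, those that decompose over no $T$. They also prove that connected sums preserve Lefschetz properties in several special cases, and suggest that higher Hessians should help in others. The cohomological blow ups of \cite{IMMSW} form one further class of connected sums.

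We show that connected sums produce all AG rings, and that the simplest possible summands suffice. The first result (Theorem \ref{thm:local}) needs no hypothesis on the characteristic, the residue field, or the embedding dimension.

\begin{theoremA}\label{A}
For every AG local ring $C$ there are AG local rings $C_0,\ldots,C_r=C$ such that
$$C_{i+1}\cong C_i\#_{T_i}B_i\qquad(0\le i<r),$$
where $C_0$ and all the $B_i$ and $T_i$ are principal ideal rings. The embedding dimension of each $C_i$ is at most that of $C$.
\end{theoremA}

In the graded case all summands must have the same socle degree, so there is less freedom. Even so, one summand is enough (Theorem \ref{thm:graded}). Write $P_j=\F[x]/(x^{j+1})$ with $\deg x=1$; this is the cohomology ring of $\mathbb{CP}^j$ with degrees halved.

\begin{theoremA}\label{B}
Let $C$ be a graded AG algebra of socle degree $d\geq1$ over an infinite field $\F$, with any positive grading. There are graded AG algebras $P_d=C_0,C_1,\ldots,C_r=C$ with
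$$C_{i+1}\cong C_i\#_{P_{a_i}}P_d,\qquad 0\le a_i<d.$$
If $C$ is standard graded of codimension $n$, then the $C_i$ can be taken standard graded of codimension at most $n+1$, with $r\le4\binom{n+d}{d}$.
\end{theoremA}

In particular there are no totally indecomposable algebras (Corollary \ref{cor:indec}). We call each step in Theorem \ref{B} a \emph{flip}. On dual generators a flip is $H\mapsto H+c\,p^{[d]}$, where $c$ is a scalar and $p^{[d]}$ is a divided power of a linear form, but not every such move is a flip. Flips can be reversed, and they may raise or lower the length.

Since flips reach every graded AG algebra, they cannot always preserve the strong Lefschetz property (SLP). We find exactly when they do (Propositions \ref{prop:SL} and \ref{prop:HR}), and prove that the good flips are complete (Theorems \ref{thm:graded} and \ref{thm:HR}). Let $\ell$ be a strong Lefschetz element before a flip over $P_a$, and put $b=\min\{a,d-1-a\}$. In Section \ref{sect:LP} we define scalars $\gamma_0,\ldots,\gamma_b$ by evaluating the inverses of the higher Hessians at $p$.

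\begin{theoremA}\label{C}
The element $\ell$ is still strong Lefschetz after the flip if and only if
\begin{equation}\label{eq:SL}
1+c\gamma_i\ne0\ \text{ for }0\le i\le b,\qquad\text{and}\qquad \ell(p)\neq0\ \text{ if }2b+2<d.
\end{equation}
A graded AG algebra over an infinite field has the SLP if and only if it is obtained from $P_d$ by flips satisfying \eqref{eq:SL}.
\end{theoremA}

\begin{theoremA}\label{D}
Let $\F=\R$, and suppose that the Hodge--Riemann relations hold for $\ell$ before the flip. They hold after it if and only if
\begin{equation}\label{eq:HR}
1+c\gamma_i>0\ \text{ for }0\le i\le b,\qquad\text{and}\qquad(-1)^{a+1}c\,\ell(p)^{d-2a-2}>0\ \text{ if }2a+2\le d.
\end{equation}
An oriented real graded AG algebra satisfies the Hodge--Riemann relations for some $\ell$ if and only if it is obtained from $P_d$ by flips satisfying \eqref{eq:HR}.
\end{theoremA}

The model for these results is combinatorial. Triangulations of a PL manifold are connected by bistellar flips \cite{Pach}. P. McMullen proved the Hodge--Riemann relations for simple polytopes by following signatures across flips, each of which changes the volume polynomial by a multiple of a power of a linear form \cite{McM,Tim}. The signature count in Proposition \ref{prop:HR} is his. Theorem \ref{D} says that this mechanism, with the polytopes removed, accounts for \emph{every} algebra satisfying the relations. A. Ayzenberg and M. Masuda \cite{AM} realize all real standard graded AG algebras by multi-fans, which is a different kind of universality. Adding general powers to a dual generator in order to control its Hilbert function goes back to \cite{Ia}, and N. Altafi \cite{Alt} used sums of powers to construct algebras with the SLP. What is new here is the recognition of these moves as reversible connected sums, and the connectivity theorems.

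Our results do not decide the main open question of the subject, whether all complete intersections in characteristic zero have the weak or strong Lefschetz property; see \cite{BMMN} for recent progress. Theorem \ref{C} describes how all strong Lefschetz algebras are built, but it does not tell us whether a given algebra is among them.

\medskip
{\it The plan of the paper is the following.} Section \ref{sect:Pre} recalls dual generators and connected sums. Section \ref{sect:local} proves Theorem \ref{A}. Section \ref{sect:flips} treats graded flips. Section \ref{sect:LP} computes their effect on Lefschetz elements and proves Theorems \ref{B} and \ref{C}. Section \ref{sect:HR} proves Theorem \ref{D}.

\paragraph{Notation.} Rings are commutative. Graded algebras are graded by the non-negative integers, have degree zero part $\F$, and need not be generated in degree one. In the graded sections $\F$ is an infinite field of arbitrary characteristic. Thus finitely many non-empty Zariski open subsets of $\F^N$ always intersect. We use the convention $0^0=1$.

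\tableofcontents

\section{Preliminaries.}\label{sect:Pre}

\subsection{Dual Generators.}
We work in two parallel settings.
\begin{enumerate}[(i).]
\item \emph{Local.} $(Q,\m)$ is a complete regular local ring, and $R$ is the injective hull of its residue field.
\item \emph{Graded.} $Q=\F[x_1,\ldots,x_n]$ is a positively graded polynomial ring with homogeneous maximal ideal $\m$, and $R=\bigoplus_jR_j$ with $R_j=\Hom_\F(Q_j,\F)$ is its divided power dual. All elements and submodules considered are homogeneous.
\end{enumerate}
In both cases we denote the action of $Q$ on $R$ by $\circ$. By Matlis duality, taking annihilators is an inclusion-reversing bijection between ideals of $Q$ and submodules of $R$; it therefore interchanges sums and intersections. For $0\ne F\in R$ the ring
$$A_F=Q/\Ann(F)$$
is AG, and every AG quotient of $Q$ has this form \cite[Chapter 21]{Ei}. In the graded case, if $F\in R_d$, then $A_F$ has socle degree $d$ and is oriented by $f\mapsto f\circ F$. We write $h_j(F)=\dim(A_F)_j$; this equals both $h_{d-j}(F)$ and $\dim(Q\circ F)_j$.

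\subsection{Connected Sums.}
Let $A\to T\leftarrow B$ be surjections of AG rings. Choose $\tau_A\in A$ and $\tau_B\in B$ generating the annihilators of the two kernels, and assume that they have the same image in $T$. The \emph{connected sum} is
$$A\#_TB=(A\times_TB)/\langle(\tau_A,\tau_B)\rangle.$$
This is the construction of \cite{AAM} with $T$ as its own dualizing module. In the graded case $A$ and $B$ have the same socle degree, and $\tau_A,\tau_B$ are the Thom classes of \cite{IMS}. The graded case of the next lemma is the direct half of \cite[Theorem 1]{IMS}.

\begin{lemma}\label{lem:CS}
Let $F,G\in R$ and $\tau\in\m$ be such that $K=\tau\circ F=\tau\circ G$ is non-zero and generates $(Q\circ F)\cap(Q\circ G)$. Then
\begin{equation}\label{eq:Ann}
\Ann(F-G)=\bigl(\Ann(F)\cap\Ann(G)\bigr)+(\tau),
\end{equation}
and $A_{F-G}\cong A_F\#_{A_K}A_G$. In the graded case, $F$ and $G$ have the same degree and
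\begin{equation}\label{eq:HF}
h_j(F-G)=h_j(F)+h_j(G)-h_j(K)-h_{j-\deg\tau}(K).
\end{equation}
\end{lemma}

\begin{proof}
By duality $\Ann(K)=\Ann(F)+\Ann(G)$, so $A_F\times_{A_K}A_G=Q/(\Ann(F)\cap\Ann(G))$. We have $(\Ann(F):\tau)=\Ann(K)$. Hence $\tau A_F\cong A_K$, and since $A_F$ is Gorenstein, $\tau$ generates the annihilator of the kernel of $A_F\to A_K$. The same holds for $G$.

The right side of \eqref{eq:Ann} is clearly contained in the left. Conversely, if $f\circ F=f\circ G$, then this element equals $u\circ K$ for some $u\in Q$, and $f-u\tau$ kills both $F$ and $G$. This proves \eqref{eq:Ann} and the isomorphism. Formula \eqref{eq:HF} follows because the ideal generated by $\tau$ in the fibered product is a shifted copy of $A_K$.
\end{proof}

\section{Flips of Local Rings.}\label{sect:local}

In this section $Q$ is a complete regular local ring of positive dimension. Fix a quotient $V=Q/\p$ that is a discrete valuation ring, with uniformizer $t$. The \emph{valuation} of an element of $Q$ means that of its image in $V$. The submodule $R_V=(0:_R\p)$ is the injective hull of the residue field over $V$. It is a divisible $V$-module, and its finitely generated submodules form a chain $R_V(j)=(0:_{R_V}t^j)$, where $R_V(j)$ has length $j$. We say that $G\in R_V$ has \emph{length} $m$ if it generates $R_V(m)$. For $m\ge1$ we then have $A_G=V/(t^m)$, a principal ideal ring.

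For $F\in R\setminus R_V$, define $l=l(F)\ge1$ by letting $(t^l)$ be the image of $\Ann(F)$ in $V$. By duality,
$$(Q\circ F)\cap R_V=R_V(l).$$

\begin{definition}\label{def:localflip}
Let $F\in R\setminus R_V$, let $l=l(F)$, and let $G\in R_V$ have length $m>l$. We call $F\to F-G$ a \emph{flip along $V$} if there is a $\tau\in Q$ such that $\tau\circ F=\tau\circ G$ generates $R_V(l)$.

We call $F$ \emph{isotropic} if there is a $\tau_0\in Q$ of valuation at least $l$ such that $\tau_0\circ F$ generates $R_V(l)$.
\end{definition}

In a flip, $\tau$ has valuation $m-l>0$. So Lemma \ref{lem:CS} gives
\begin{equation}\label{eq:localCS}
A_{F-G}\cong A_F\#_{V/(t^l)}V/(t^m).
\end{equation}

\begin{lemma}\label{lem:localflip}
Let $F\in R\setminus R_V$ and $l=l(F)$.
\begin{enumerate}[(a).]
\item If $F\to F-G$ is a flip with $G$ of length $m$, then $l(F-G)=m-l$ and $F-G\to F$ is a flip. If moreover $m\le2l$, then $F-G$ is isotropic.
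\item If $F$ is isotropic, then $F\to F-G$ is a flip for every $G\in R_V$ of length $m\ge2l$.
\item If $F$ is not isotropic, then there is a flip from $F$ to an isotropic element.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The image of $\Ann(G)$ in $V$ is $(t^m)$. By \eqref{eq:Ann} the image of $\Ann(F-G)$ is therefore $(t^{m-l})$. Choose $\sigma\in\Ann(F)$ of valuation $l$. Then $\sigma\circ(F-G)=\sigma\circ(-G)$, and this element generates $R_V(m-l)$. So $F-G\to(F-G)-(-G)$ is a flip. If $l\ge m-l$, then $\sigma$ also shows that $F-G$ is isotropic.

(b) Let $\tau_0$ be as in Definition \ref{def:localflip}. There is a $v\in V$, of valuation $m-l\ge l$, with $vG=\tau_0\circ F$. The images of $\Ann(F)$ fill $(t^l)$, so some $\sigma\in\Ann(F)$ makes $\tau=\tau_0+\sigma$ a lift of $v$. Then $\tau\circ F=\tau\circ G$.

(c) Choose $\tau_0$ so that $\tau_0\circ F$ generates $R_V(l)$. Since $F\notin R_V$, the element $\tau_0$ is not a unit. Its valuation $j$ thus satisfies $1\le j<l$. By divisibility there is a $G\in R_V$ with $\tau_0\circ G=\tau_0\circ F$, and $G$ has length $l+j<2l$. Now apply (a).
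\end{proof}

\begin{proposition}\label{prop:coset}
If $F_1,F_2\in R\setminus R_V$ and $F_1-F_2\in R_V$, then $F_1$ and $F_2$ are joined by at most four flips along $V$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:localflip}(c), at the cost of one flip each, we may assume that $F_1$ and $F_2$ are isotropic. Choose $G_1\in R_V$ whose length $m$ exceeds $2l(F_1)$, $2l(F_2)$, and the length of $F_1-F_2$. Then $G_2=G_1-(F_1-F_2)$ also has length $m$, and $F_1-G_1=F_2-G_2$. By Lemma \ref{lem:localflip}(b) this element is a flip of both $F_1$ and $F_2$. By part (a) all these flips can be reversed.
\end{proof}

We can now prove Theorem \ref{A}, which we restate.

\begin{theorem}\label{thm:local}
Every AG local ring $C$ is obtained from a principal ideal ring by finitely many connected sums with principal ideal rings over principal ideal rings. No ring in the chain has embedding dimension larger than that of $C$.
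\end{theorem}

\begin{proof}
We may assume that $C$ is not a field. By the Cohen structure theorem, $C=A_F$ for a complete regular local ring $Q$ whose dimension is the embedding dimension of $C$.

We claim that the primes $\p$ for which $Q/\p$ is a discrete valuation ring have zero intersection. This is clear if $\dim Q=1$. Otherwise let $x,y$ be part of a regular system of parameters. The primes $(x-y^j)$, $j\ge1$, are distinct and have height one, so a given $f\ne0$ lies outside one of them. The quotient by that prime is regular, and the claim follows by induction on $\dim Q$.

By duality, the claim says that $R$ is the sum of the submodules $R_V$. Write
$$F=G_1+\cdots+G_s,\qquad G_i\in R_{V_i},$$
with $s$ minimal, and put $F_j=G_1+\cdots+G_j$. Minimality gives $F_j\notin R_{V_{j+1}}$ for $1\le j<s$. So Proposition \ref{prop:coset} joins $F_j$ to $F_{j+1}$ by flips. The ring $A_{F_1}$ is a principal ideal ring, each flip is a connected sum by \eqref{eq:localCS}, and all rings that occur are quotients of $Q$.
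\end{proof}

\section{Flips of Graded Algebras.}\label{sect:flips}

The proof just given passes through rings of large socle degree, which a graded connected sum does not allow. From now on we are in the graded setting with a fixed $d\ge1$. We assume that \emph{at least two of the variables of $Q$ have degree one}, so that $\dim Q_j<\dim Q_{j+1}$ for all $j\ge 0$. This can always be arranged by adding variables that annihilate the dual generator.

For $p\in\F^n$ let $p^{[j]}\in R_j$ be evaluation at $p$, so that $f\circ p^{[j]}=f(p)\,p^{[j-i]}$ for $f\in Q_i$ and $i\le j$. We call $p$ \emph{admissible} if some variable of degree one does not vanish at $p$. Then
$$Q\circ p^{[d]}=\bigoplus_{j\le d}\F\,p^{[j]}\qquad\text{and}\qquad A_{p^{[d]}}\cong P_d.$$
As $p$ ranges over any non-empty Zariski open set, the elements $p^{[d]}$ span $R_d$, because a non-zero polynomial cannot vanish on such a set.

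\begin{definition}\label{def:flip}
Let $p$ be admissible and let $H\in R_d\setminus\F p^{[d]}$. The \emph{level} of $(H,p)$ is the largest $a$ with $p^{[a]}\in Q\circ H$. Thus $0\le a<d$, and $\Ann(H)_j$ vanishes at $p$ if and only if $j\le a$.

For $0\ne c\in\F$ we call $H\to H'=H+c\,p^{[d]}$ a \emph{flip of level $a$} if there is a $\tau\in Q_{d-a}$ with
$$\tau\circ H=-c\,\tau(p)\,p^{[a]}\ne0.$$
\end{definition}

Applying Lemma \ref{lem:CS} with $G=-c\,p^{[d]}$, we see that for a flip
\begin{equation}\label{eq:gradedCS}
A_{H'}\cong A_H\#_{P_a}P_d.
\end{equation}

\begin{lemma}\label{lem:flip}
Let $(H,p)$ have level $a$, and let $H'=H+c\,p^{[d]}$ with $c\ne0$.
\begin{enumerate}[(a).]
\item If $2a<d$, then $H\to H'$ is a flip for every $c$. If $2a\ge d$, it is a flip for at most one $c$.
\item If $H\to H'$ is a flip, then $H'\to H$ is a flip of level $d-1-a$.
\item Suppose that $H\to H'$ is a flip, and put $b=\min\{a,d-1-a\}$. For $b<j<d-b$ we have $h_j(H')=h_j(H)+1$ if $2a<d$, and $h_j(H')=h_j(H)-1$ if $2a\ge d$. The other values of the Hilbert function do not change.
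\end{enumerate}
\end{lemma}

\begin{proof}
(a) The elements $\tau\in Q_{d-a}$ with $\tau\circ H=p^{[a]}$ form a coset of $\Ann(H)_{d-a}$. We have a flip exactly when one of them satisfies $\tau(p)=-1/c$. If $d-a>a$, then $\Ann(H)_{d-a}$ does not vanish at $p$, so $\tau(p)$ takes every value. If $d-a\le a$, then $\tau(p)$ is constant on the coset.

(b) In degrees at most $d$ the ideal $\Ann(p^{[d]})$ vanishes at $p$, while $\tau(p)\ne0$. By \eqref{eq:Ann} the level of $(H',p)$ is therefore $d-a-1$. Choose $\sigma\in\Ann(H)_{a+1}$ with $\sigma(p)\ne0$. Then $\sigma\circ H'=c\,\sigma(p)\,p^{[d-1-a]}\ne0$, so $H'\to H'-c\,p^{[d]}$ is a flip.

(c) This is \eqref{eq:HF} with $\deg\tau=d-a$ and $A_K\cong P_a$.
\end{proof}

\begin{example}\label{ex:P}
Let $d\ge2$ and $Q=\F[x,y]$. The move $X^{[d]}\to X^{[d]}+Y^{[d]}$ is a flip of level $0$. Its reverse has level $d-1$, with $\tau=y$. Hence
$$P_d\cong(P_d\#_\F P_d)\#_{P_{d-1}}P_d.$$
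Topologically, this blows up a point of $\mathbb{CP}^d$ and blows it down again. In \cite[\S4.1]{IMS} the algebra $P_d$ is offered as an example of a totally indecomposable algebra. The argument there presents $P_d$ over a polynomial ring in one variable, but a summand need not be a quotient of that ring.
\end{example}

\section{Lefschetz Properties.}\label{sect:LP}

Fix $\ell\in Q_1$. For $H\in R_d$ and $0\le i\le d/2$ consider the symmetric bilinear form
$$q_i^H(f,g)=\ell^{d-2i}fg\circ H\qquad(f,g\in Q_i).$$
This is the $i^{th}$ Hessian of $H$ at $\ell$; compare \cite{MW}. Its radical contains $\Ann(H)_i$. For $H\neq 0$, we say that $\ell$ is \emph{strong Lefschetz} for $H$ if all the maps $\times\ell^{d-2i}\colon(A_H)_i\to(A_H)_{d-i}$ are bijective. Equivalently, $\rank q_i^H=h_i(H)$ for $0\le i\le d/2$. The algebra $A_H$ has the SLP if such an $\ell$ exists.

If $d=2m$, then $q_m^H$ does not involve $\ell$, and its rank is always $h_m(H)$. Writing $\ev_p$ for evaluation at $p$, and $\lambda^2$ for the form $(f,g)\mapsto\lambda(f)\lambda(g)$, we have
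\begin{equation}\label{eq:update}
q_i^{H+cp^{[d]}}=q_i^H+c\,\ell(p)^{d-2i}\ev_p^2.
\end{equation}

\subsection{The Effect of One Flip.}

\begin{lemma}\label{lem:rankone}
Let $q$ be a symmetric bilinear form on a finite dimensional space, let $\lambda$ be a linear functional, and put $q'=q+u\lambda^2$ with $u\in\F$.
\begin{enumerate}[(a).]
\item If $u\ne0$ and $\lambda$ does not vanish on the radical of $q$, then $\rank q'=\rank q+1$. Over $\R$ the signature changes by the sign of $u$.
\item Suppose $\lambda=q(v,-)$. Then $\rank q'=\rank q$ if $1+u\lambda(v)\ne0$, and $\rank q'=\rank q-1$ otherwise. Over $\R$, rank and signature are both unchanged if and only if $1+u\lambda(v)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $w$ in the radical with $\lambda(w)=1$. The decomposition $\ker\lambda\oplus\F w$ is orthogonal for both forms. They agree on $\ker\lambda$, while $q(w,w)=0$ and $q'(w,w)=u$.

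(b) We may divide by the radical of $q$. Then $\det q'=(1+u\lambda(v))\det q$, and the rank can drop by at most one. If $1+u\lambda(v)>0$, the forms $q+su\lambda^2$ are non-degenerate for $0\le s\le1$, so their signature is constant. If $1+u\lambda(v)<0$, the determinant changes sign.
\end{proof}

Suppose that $\ell$ is strong Lefschetz for $H$ and that $(H,p)$ has level $a$. Put $b=\min\{a,d-1-a\}$. For $i\le b$ the functional $\ev_p$ vanishes on $\Ann(H)_i$, which is the radical of $q_i^H$. So $\ev_p=q_i^H(v_i,-)$ for some $v_i\in Q_i$, and the scalar
\begin{equation}\label{eq:gamma}
\gamma_i=\ell(p)^{d-2i}\,v_i(p)
\end{equation}
does not depend on the choice of $v_i$.

\begin{proposition}\label{prop:SL}
Let $\ell$ be strong Lefschetz for $H$, and let $H\to H'=H+c\,p^{[d]}$ be a flip. Then $\ell$ is strong Lefschetz for $H'$ if and only if \eqref{eq:SL} holds.
\end{proposition}

\begin{proof}
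We use \eqref{eq:update} and Lemma \ref{lem:flip}(c). For $i\le b$ the value $h_i$ is unchanged. By Lemma \ref{lem:rankone}(b), we have $\rank q_i^{H'}=h_i(H')$ if and only if $1+c\gamma_i\ne0$.

Suppose that $\ell(p)=0$ and $2b+2<d$. Then $q_{b+1}$ is unchanged while $h_{b+1}$ changes, so $\ell$ is not strong Lefschetz for $H'$.

In the remaining cases $\ell(p)^{d-2i}\ne0$ for $b<i\le d/2$, and we check that the rank is correct for these $i$. If $2a<d$, then $i>a$. So $\ev_p$ does not vanish on the radical of $q_i^H$, and both the rank and $h_i$ go up by one. If $2a\ge d$, then
$$h_i(H')\ge\rank q_i^{H'}\ge\rank q_i^H-1=h_i(H)-1=h_i(H').\qedhere$$
\end{proof}

\begin{example}\label{ex:Perazzo}
Consider Perazzo's cubic $H=XU^{[2]}+YUV+ZV^{[2]}$, with Hilbert function $(1,5,5,1)$. Let $\ell$ be general, and let $\alpha,\beta$ be its coefficients of $u,v$. The form $q_1^H$ has rank four, with radical spanned by $\beta^2x-\alpha\beta y+\alpha^2z$. So $A_H$ fails even the weak Lefschetz property.

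Here $X\in Q\circ H$ and $X^{[2]}\notin Q\circ H$, so $H\to K=H+X^{[3]}$ is a flip of level one. By Lemma \ref{lem:rankone}(a) the algebra $A_K$ has the SLP. Reversing the flip gives $A_H\cong A_K\#_{P_1}P_3$, where all four algebras are standard graded and the three on the right have the SLP. For this reverse flip $1+c\gamma_1$ vanishes identically in $\ell$.
\end{example}

\subsection{The Graded Structure Theorem.}

Put $m=\lceil d/2\rceil$. Call $H\in R_d$ \emph{deficient} if $\Ann(H)_m\ne0$. If $d$ is odd, then every form is deficient, because $h_m=h_{m-1}\le\dim Q_{m-1}<\dim Q_m$. If $d$ is even, then $H$ is deficient exactly when $q_m^H$ is degenerate on $Q_m$. Lemma \ref{lem:flip}(a) gives the following for $H\ne0$ and admissible $p$:
\begin{equation}\label{eq:free}
\text{if $\Ann(H)_m$ does not vanish at $p$, then $H\to H+c\,p^{[d]}$ is a flip for all $c\ne0$.}
\end{equation}

We prove Theorems \ref{B} and \ref{C} together. Let $\cC$ denote either the set of all non-zero forms in $R_d$, or the set of those for which $\ell$ is strong Lefschetz. We refer to the second as the \emph{Lefschetz case}.

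\begin{proposition}\label{prop:dense}
Let $H\in\cC$ be deficient, and put $N=\dim R_d$. There is a non-empty Zariski open subset of $R_d$ each of whose members is joined to $H$ by at most $2N$ flips between forms in $\cC$.
\end{proposition}

\begin{proof}
We construct admissible points $p_1,\ldots,p_N$ such that the $p_j^{[d]}$ are linearly independent. Along with them we construct non-empty Zariski open subsets
$$U_j\subset\cL_j=H+\operatorname{span}_\F\{p_1^{[d]},\ldots,p_j^{[d]}\}$$
whose members lie in $\cC$ and are joined to $H$ within $\cC$ by at most $2j$ flips. Each $h_i$ is the rank of a matrix depending linearly on the form. So after shrinking we may always assume that the Hilbert function is constant on $U_j$.

Start with $U_0=\{H\}$. Suppose that $U_j$ has been constructed and that $j<N$. We choose $p=p_{j+1}$ admissible, with $p^{[d]}$ independent of the earlier powers, and with $\ell(p)\ne0$ in the Lefschetz case. These are non-empty open conditions, and in each case below we impose one more.

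\medskip
\emph{Case 1: the members of $U_j$ are deficient.} Pick $K_1\in U_j$, and require that $\Ann(K_1)_m$ not vanish at $p$; that is, $p^{[m]}\notin Q\circ K_1$. Since $h_m$ is constant on $U_j$, we have $p^{[m]}\notin Q\circ K$ for all $K$ in a non-empty open subset $U'\subset U_j$. By \eqref{eq:free}, every member of the open set
$$W=\{K+c\,p^{[d]}\mid K\in U',\ c\ne0\}\subset\cL_{j+1}$$
is a flip of a member of $U'$. Let $W'\subset W$ be a non-empty open set on which the Hilbert function is constant. Membership in $\cC$ is an open condition on $W'$. Some line $K+\F p^{[d]}$ with $K\in U'$ meets $W'$ in a cofinite set. All but finitely many points of this line lie in $\cC$; in the Lefschetz case this is Proposition \ref{prop:SL}. So we can take $U_{j+1}=W'\cap\cC$.

\medskip
\emph{Case 2: the members of $U_j$ are not deficient.} Then $d=2m$. Let $K\in\cL_j$ be non-deficient and let $p\in\F^n$. Define $v\in Q_m$ by $q_m^K(v,-)=\ev_p$, and put $e=v(p)$. If $e\neq0$, set
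$$K^\flat=K-e^{-1}p^{[d]}.$$
By \eqref{eq:update} we have $v\in\Ann(K^\flat)_m$, and $v(p)\ne0$. Let $Z\subset\cL_j\times\F^n$ be the Zariski open set of pairs $(K,p)$ such that
\begin{itemize}
\item $K$ is not deficient, $e\ne0$, and $K^\flat\ne0$;
\item in the Lefschetz case, $q_i^{K^\flat}$ is non-degenerate on $Q_i$ for all $i<m$.
\end{itemize}
For these pairs $K^\flat\in\cC$.

We claim that $Z$ is non-empty. Let $k\le j$ be the first index for which the members of $U_k$ are not deficient. Then $k\ge1$, and $U_k$ was constructed in Case 1. So $U_k$ contains a form $K=K_0+c\,p_k^{[d]}$ with $K_0\in U_{k-1}$ deficient. By Lemma \ref{lem:rankone}(b), the pair $(K,p_k)$ has $e=1/c$ and $K^\flat=K_0$, and $\dim\Ann(K_0)_m=1$. This forces $\Ann(K_0)_i=0$ for $i<m$, since two variables have degree one. In the Lefschetz case $K_0\in\cC$, so the forms $q_i^{K_0}$ with $i<m$ are non-degenerate on $Q_i$. Thus $(K,p_k)\in Z$, proving the claim.

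Now require $p$ to lie in the projection of $Z$, which is open. Then $U'=\{K\in U_j\mid(K,p)\in Z\}$ is open and non-empty. Let $K\in U'$. By \eqref{eq:free}, every point of the line $K+\F p^{[d]}$ other than $K^\flat$ is a flip of $K^\flat$. By Lemma \ref{lem:flip}(b), any point of this line that lies in $\cC$ is therefore joined to $K$ within $\cC$ by at most two flips.

Let $U_{j+1}$ consist of those points on these lines that are not deficient and, in the Lefschetz case, have every $q_i$ non-degenerate on $Q_i$. This is an open subset of $\cL_{j+1}$ contained in $\cC$. It is non-empty because it contains $U'$.

\medskip
Since $\cL_N=R_d$, the set $U_N$ is the one we want.
\end{proof}

\begin{theorem}\label{thm:graded}
Let $C$ be a graded AG algebra of socle degree $d\ge1$ over an infinite field.
\begin{enumerate}[(a).]
\item $C$ is obtained from $P_d$ by finitely many flips. If $C$ is standard graded of codimension $n$, then $4\binom{n+d}{d}$ flips suffice, through standard graded algebras of codimension at most $n+1$.
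\item $C$ has the SLP if and only if the flips can be chosen to satisfy \eqref{eq:SL}, for one linear form $\ell$ that is strong Lefschetz for the initial algebra $P_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $C=A_H$, where $Q$ has at least two variables of degree one and one of them annihilates $H$. In the standard graded case $n+1$ variables suffice. Then $H$ is deficient. For admissible $p$ the form $p^{[d]}$ is also deficient, being annihilated by a linear form. Apply Proposition \ref{prop:dense} to both. The two open sets intersect, and flips can be reversed, so $p^{[d]}$ is joined to $H$ by at most $4\dim R_d$ flips. This proves (a).

If $\ell$ is strong Lefschetz for $H$, choose $p$ with $\ell(p)\neq0$ and argue in the Lefschetz case. By Proposition \ref{prop:SL} every flip in the resulting chain satisfies \eqref{eq:SL}. The converse follows from the same proposition by induction along the chain.
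\end{proof}

Together with \eqref{eq:gradedCS} and Proposition \ref{prop:SL}, this proves Theorems \ref{B} and \ref{C}.

\begin{corollary}\label{cor:indec}
Over an infinite field, every graded AG algebra of socle degree $d\ge1$ has the form $A\#_{P_a}P_d$. Any class of graded AG algebras that contains $P_d$ and is closed under connected sums contains all graded AG algebras of socle degree $d$.
\end{corollary}

\begin{proof}
For the first statement, apply \eqref{eq:free} to a deficient dual generator and reverse the flip. The second follows from Theorem \ref{thm:graded}(a).
\end{proof}

\begin{remark}
The summand $A$ may have greater length than $A\#_{P_a}P_d$, and such steps cannot be avoided. By Lemma \ref{lem:flip}(c), flips with $2a<d$ preserve the inequalities $h_0\le h_1\le\cdots\le h_{\lfloor d/2\rfloor}$. So flips that lower the length are needed to reach, for instance, R. Stanley's algebra with Hilbert function $(1,13,12,13,1)$ \cite{St}.
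\end{remark}

\section{Hodge--Riemann Relations.}\label{sect:HR}

Now let $\F=\R$, and fix $0\ne\ell\in Q_1$. Suppose that $\ell$ is strong Lefschetz for $H$. For $i\le d/2$ there is a $q_i^H$-orthogonal decomposition
$$(A_H)_i=\ell\cdot(A_H)_{i-1}\oplus\ker\bigl(\times\ell^{d-2i+1}\bigr),$$
and on the first summand $q_i^H$ is isometric to $q_{i-1}^H$. The second summand is the \emph{primitive part}. We say that $H$ satisfies the \emph{Hodge--Riemann relations} (HR) if $\ell$ is strong Lefschetz and $(-1)^iq_i^H$ is positive definite on the primitive part for each $i\le d/2$. Equivalently, $\ell$ is strong Lefschetz and
\begin{equation}\label{eq:sig}
\sig q_i^H=\sum_{j=0}^i(-1)^j\bigl(h_j(H)-h_{j-1}(H)\bigr)\qquad(0\le i\le d/2).
\end{equation}

\subsection{The Effect of One Flip.}

\begin{proposition}\label{prop:HR}
Let $H$ satisfy HR, and let $H\to H'=H+c\,p^{[d]}$ be a flip of level $a$. Then $H'$ satisfies HR if and only if \eqref{eq:HR} holds.
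\end{proposition}

\begin{proof}
For $i\le b$ the right side of \eqref{eq:sig} is the same for $H$ and $H'$. By Lemma \ref{lem:rankone}(b), the form $q_i^{H'}$ has the required rank and signature if and only if $1+c\gamma_i>0$. Assume that these inequalities hold. It remains to treat $b<i\le d/2$. There are no such $i$ if $2a+1=d$.

Suppose that $2a+2\le d$, so $b=a$. In the range $b<i\le d/2$ the right side of \eqref{eq:sig} changes by $(-1)^{a+1}$. The scalars $c\,\ell(p)^{d-2i}$ in \eqref{eq:update} must be non-zero by Proposition \ref{prop:SL}, and then they all have the sign of $c\,\ell(p)^{d-2a-2}$. By Lemma \ref{lem:rankone}(a) the signature changes by this sign. This gives the second condition in \eqref{eq:HR}.

Suppose that $2a\ge d$. We must show that no further condition is needed. For $b<i\le d/2$ we have $\rank q_i^{H'}\le h_i(H)-1$, so $\ell(p)^{d-2i}\ne0$. Hence $\ell$ is strong Lefschetz for $H'$ by Proposition \ref{prop:SL}. Apply Lemma \ref{lem:rankone}(a) to the reverse flip, which has level $b$. We obtain a sign $\epsilon=\pm1$ such that
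$$\sig q_i^H=\sig q_i^{H'}+\epsilon\qquad(b<i\le d/2).$$
Let $g$ be the dimension of the primitive part of $A_H$ in degree $b+1$; that of $A_{H'}$ is $g-1$. Since $\sig q_b^H=\sig q_b^{H'}$, we get
$$\bigl|(-1)^{b+1}g-\epsilon\bigr|=\bigl|\sig q_{b+1}^{H'}-\sig q_b^{H'}\bigr|\le g-1.$$
So $\epsilon=(-1)^{b+1}$, and \eqref{eq:sig} holds for $H'$.
\end{proof}

\subsection{Connectivity.}

Call two forms satisfying HR \emph{equivalent} if they are joined by flips between forms satisfying HR. Let $\Omega\subset R_d$ be the set of forms that satisfy HR and have $\Ann(H)_i=0$ for all $i\le d/2$. In this subsection, open means open in the Euclidean topology; thus $\Omega$ is open.

Choose coordinates so that $\ell$ is a variable, and write $Q=Q'[\ell]$. A form $H\in R_d$ is the same thing as a list of functionals
$$H_j\in\Hom_\R(Q'_j,\R),\qquad H_j(f)=\ell^{d-j}f\circ H\qquad(0\le j\le d).$$
With respect to $Q_i=\bigoplus_{j\le i}\ell^{i-j}Q'_j$, the form $q_i^H$ has blocks $(f,g)\mapsto H_{j+j'}(fg)$. If $q_{i-1}^H$ is non-degenerate on $Q_{i-1}$, then $q_i^H\cong q_{i-1}^H\oplus S_i$. Here the Schur complement
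$$S_i(f,g)=H_{2i}(fg)-B_i(f,g)\qquad(f,g\in Q_i')$$
involves a form $B_i$ that depends continuously on $H_0,\ldots,H_{2i-1}$ alone. The set $\Omega$ is defined by the conditions that $(-1)^iS_i$ be positive definite for all $i\le d/2$.

\begin{lemma}\label{lem:Omega}
The set $\Omega$ is connected. The fibers of the projection $\pi\colon H\mapsto(H_0,\ldots,H_{d-1})$, restricted to $\Omega$, are convex.
\end{lemma}

\begin{proof}
Let $\Omega_j$ be the open set of lists $(H_0,\ldots,H_j)$ satisfying the conditions with $2i\le j$, so that $\Omega_d=\Omega$. The projection $\Omega_j\to\Omega_{j-1}$ is open and has convex fibers. It is surjective: this is clear for odd $j$, and for $j=2i$ we may take for $(-1)^iH_{2i}$ a large multiple of a sum of point evaluations that is positive on all non-zero squares. Connectedness follows by induction on $j$.
\end{proof}

\begin{theorem}\label{thm:HR}
Any two forms in $R_d$ that satisfy HR are equivalent. Consequently, an oriented real graded AG algebra satisfies HR if and only if it is obtained from $P_d$, oriented so that $\ell^d$ is positive, by flips satisfying \eqref{eq:HR}.
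\end{theorem}

\begin{proof}
The second statement follows from the first and Proposition \ref{prop:HR}. We prove the first in three steps. In Steps 2 and 3 we use the following observation.

\smallskip
$(*)$ Let $O$ be an open subset of a real affine space, and fix a basis of directions. Suppose that any two points of $O$ that differ by a multiple of one basis vector are equivalent. Then each equivalence class meets $O$ in an open set.

\smallskip\noindent
Indeed, each point of $O$ is equivalent to all points of a small box around it.

\medskip
\emph{Step 1: every form $H$ satisfying HR is equivalent to one in $\Omega$.} If $H\notin\Omega$, let $a+1\le d/2$ be the least degree of a non-zero element of $\Ann(H)$. Choose an admissible $p$ with $\ell(p)\ne0$ at which $\Ann(H)_{a+1}$ does not vanish. Then $(H,p)$ has level $a$. For small $c$ of the appropriate sign, $H\to H+c\,p^{[d]}$ is a flip satisfying \eqref{eq:HR}. It raises $h_{a+1}$ and lowers no $h_i$. After finitely many such flips we reach $\Omega$.

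By Lemma \ref{lem:Omega} it now suffices to show that each class meets $\Omega$ in an open set.

\medskip
\emph{Step 2: the case $d=2m-1$.} Let $K\in\Omega$. Choose admissible points $p_1,\ldots,p_N$ such that the $p_j^{[d]}$ form a basis of $R_d$ and $p_j^{[m]}\notin Q\circ K$. Since $h_m=\dim Q_{m-1}$ is constant on $\Omega$, the last condition persists on a neighborhood $O\subset\Omega$ of $K$. Now \eqref{eq:free} and $(*)$ apply to $O$.

\medskip
\emph{Step 3: the case $d=2m$.} Let $\Omega^\flat$ be the set of forms $H$ such that $(-1)^iS_i$ is positive definite for $i<m$, and $(-1)^mS_m$ is positive semidefinite with one-dimensional radical. Such a form satisfies HR, and $\Ann(H)_m$ is spanned by one element $v_H$. By \eqref{eq:free} we have:

\smallskip
$(**)$ If $H\in\Omega^\flat$, $p$ is admissible, and $v_H(p)\ne0$, then all points of $\Omega$ on the line $H+\R\,p^{[d]}$ are equivalent.

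\smallskip
We first show that each fiber of $\pi|_\Omega$ lies in one class. Let $p$ be admissible with $\ell(p)=0$. Such points exist because $Q'$ has a variable of degree one, and the corresponding forms $p^{[d]}$ span $\ker\pi$. Adding $c\,p^{[d]}$ to $K\in\Omega$ leaves $S_i$ unchanged for $i<m$ and adds $c\ev_p^2$ to $S_m$. As $S_m$ is definite, there is one value of $c$ for which $K_0=K+c\,p^{[d]}$ lies in $\Omega^\flat$. The radical of the new $S_m$ does not vanish at $p$, and it is spanned by $v_{K_0}$ modulo $\ell$. So $v_{K_0}(p)\ne0$. By $(**)$ and $(*)$, the classes meet each fiber in relatively open sets. The fibers are convex, so each lies in one class.

Next fix $K\in\Omega$, and let $K_0\in\Omega^\flat$ be as in the last paragraph. It lies in the closure of the fiber through $K$. Choose admissible points $p_1,\ldots,p_N$ with $v_{K_0}(p_j)\ne0$ such that the $p_j^{[d]}$ form a basis of $R_d$. Near $K_0$ the set $\Omega^\flat$ coincides with the hypersurface $\det q_m=0$, and $v_H$ can be chosen to depend continuously on $H$. The function $\det q_m$ is affine linear along lines in the direction $p_j^{[d]}$. Its slope at $K_0$ is a non-zero multiple of $v_{K_0}(p_j)^2$.

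Hence $K_0$ has a neighborhood $O$ in $R_d$ with the following property: for $K'\in O$ and each $j$, the line $K'+\R\,p_j^{[d]}$ contains a form $H\in\Omega^\flat$ with $v_H(p_j)\ne0$. By $(**)$ and $(*)$, the classes meet $O\cap\Omega$ in open sets.

Finally pick $K_1\in O\cap\Omega$ in the fiber through $K$. The class of $K$ contains $K_1$, and so it contains an open neighborhood $O_1\subset\Omega$ of $K_1$. It then contains $\Omega\cap\pi^{-1}(\pi(O_1))$, which is an open neighborhood of $K$.
\end{proof}

Together with Proposition \ref{prop:HR}, this proves Theorem \ref{D}.

\end{document}
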